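\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\Tr{\operatorname{Tr}}
\def\Sp{\operatorname{Sp}}

\begin{document}

\title[Xiao's conjecture over a general base]{On Xiao's conjecture for fibred surfaces over a general base curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to B$ be a non-isotrivial fibration of genus $g\geq2$ with relative irregularity $q_f$. Xiao proved that $q_f\leq (g+1)/2$ when $B=\PP^1$ and conjectured the same for every base. We prove this inequality when $B$ is a very general curve whose genus $b$ exceeds an absolute constant, with one possible exception: the fibres are triple covers of curves of genus less than $g/b$. Over such a base we obtain $q_f\leq \frac{b}{2b-1}(g+1)$ with no exception. Over an arbitrary base we prove the conjecture asymptotically when the fixed part of the Jacobian has Picard number $o(g)$ and no exceptional Hodge substructure in degree three.
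\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to B$ be a fibration of a smooth complex projective surface over a curve of genus $b$, with connected fibres of genus $g\geq 2$. We always assume that $f$ is not isotrivial. The \emph{fixed part} of $f$ is the identity component $A$ of the kernel of $\operatorname{Alb}(X)\to J(B)$. Its dimension is the relative irregularity $q_f=q(X)-b$. The basic upper bounds for $q_f$ date from 1987.

\begin{theorem}[Xiao, \cite{X1,X2}]\label{thm-xiao}
One has $q_f\leq (5g+1)/6$. If $B=\PP^1$, then
\begin{equation}\label{eqn-xiao}
q_f\leq \frac{g+1}{2}.
\end{equation}
\end{theorem}

The range of $q_f$ is closely tied to the slope problem. Since the slope is at most $12$, the bound $\lambda_f\geq 4(g-1)/(g-q_f)$ proposed by Barja and Stoppino \cite{BS} would restrict $q_f$. The counterexamples to that bound found by Lu and Zuo \cite{LZ} lie exactly on the line $q_f=(g+1)/2$.

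Xiao conjectured that \eqref{eqn-xiao} holds over every base. Pirola \cite{P} and Albano--Pirola \cite{AP} found exceptions with $g=4,6,10$ and $q_f=g/2+1$, and the conjecture now has the following form, see \cite{BGN}.

\begin{conjecture}[modified Xiao conjecture]\label{conj}
One always has $q_f\leq g/2+1$.
\end{conjecture}

Most known cases restrict the fibres. Cai \cite{C} proved \eqref{eqn-xiao} for hyperelliptic and bielliptic fibres. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} proved $q_f\leq g-\operatorname{Cliff}(f)$, which settles Conjecture \ref{conj} for maximal Clifford index; see \cite{FNP} for plane curves. In another direction, Pirola \cite{P} proved \eqref{eqn-xiao} when the Abel--Jacobi map from $B$ to the primitive intermediate Jacobian of $A$ is constant. The analogue of Conjecture \ref{conj} for the unitary summand of the Hodge bundle is false, by examples of Catanese--Dettweiler and Lu (see \cite{GST}). So no argument which is local on $B$ can prove it.

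We return to Xiao's point of view and put the hypothesis on the base. Call $B$ \emph{Hodge generic} if the Hodge group of $H^1(B,\Q)$ is $\Sp_{2b}$. A very general curve of genus $b$ is Hodge generic. Let $m$ be the multiplicity of $J(B)$ as an isogeny factor of $A$, so that $m\leq q_f/b\leq g/b$. Our main result is the following.

\begin{theorem}\label{thm-main-1}
There is an absolute constant $b_0$ with the following property. Let $f$ be a non-isotrivial fibration of any genus $g\geq2$ over a Hodge generic curve of genus $b\geq b_0$.
\begin{enumerate}
\item[(i)] If the general fibre is not a triple cover of a curve of genus less than $m$, then $q_f\leq (g+1)/2$.
\item[(ii)] In all cases $q_f\leq (g+1+m)/2$, and hence
$$q_f\leq \frac{b}{2b-1}\,(g+1).$$
\end{enumerate}
\end{theorem}

The bound in (i) is attained over every base. Pirola's criterion does not give the theorem, because his Abel--Jacobi map can be non-constant over every curve of genus at least two. Also, \eqref{eqn-xiao} fails over a general curve of genus three. Section \ref{sec-examples} gives examples for these three statements.

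Our second result allows any base and puts the hypothesis on $A$. Say that $A$ satisfies (D) if every rational Hodge substructure of $H^3(A,\Q)$ with $h^{3,0}=0$ lies in $H^1(A,\Q)\wedge \operatorname{NS}(A)_\Q$. This holds if the complexified Hodge group is a product of symplectic groups and $H^1(A,\C)$ is a sum of their standard representations. Indeed, every constituent of $\wedge^3H^1$ which does not come from a contraction then has a highest weight vector of type $(3,0)$.

\begin{theorem}\label{thm-main-2}
There are absolute constants $c,\varepsilon>0$ with the following property. Let $f$ be a non-isotrivial fibration whose fixed part satisfies {\rm(D)} and has Picard number $\rho$. Then
$$q_f\leq \frac{g+1}{2}+c\,g^{3/4}\rho^{1/4}.$$
If $\rho\leq\varepsilon g$ and the general fibre is not a cover of degree $2$, $3$ or $4$ of another curve, then \eqref{eqn-xiao} holds.
\end{theorem}

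We do not prove Conjecture \ref{conj} in general, and we have not been able to remove the triple covers from Theorem \ref{thm-main-1}\,(i). The constants are effective, but the value of $b_0$ given by the proof is very large.

The proof starts from the wedge product argument of Xiao and Pirola. Their argument needs the derivative of the Abel--Jacobi map to vanish. We use the Hodge group to show that it vanishes on a space of $1$-forms of small codimension. If \eqref{eqn-xiao} fails, the wedge products of this space span almost as little as possible, which leaves two cases. In the first case most of the forms define a single foliation, and we show that the fibres are double covers of a fixed curve. In the second case the fibres are covers of degree three or four of curves of small genus. Using the Hodge group again, we exclude the degrees two and four.

In Section \ref{sec-main} we deduce both theorems from four lemmas. These are proved in Sections \ref{sec-hodge}--\ref{sec-balanced}, and Section \ref{sec-examples} contains the examples.

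\section{Proof of the upper bounds}\label{sec-main}

Write $q=q_f$. Choose a decomposition of rational Hodge structures
$$H^1(X,\Q)=f^*H^1(B,\Q)\oplus H.$$
Then $H\cong H^1(A,\Q)$, and $V=H^{1,0}$ is a $q$-dimensional space of closed holomorphic $1$-forms on $X$.

Let $K$ be an algebraic closure of $\C(B)$, let $C$ be the geometric generic fibre, and put $L=K(C)$. Fix a non-constant $t\in\C(B)$. The pull-back $E$ of $\Omega^1_X$ to $C$ is an extension
$$0\longrightarrow \mathcal O_C\,dt\longrightarrow E\longrightarrow \omega_C\longrightarrow0,$$
which does not split since $f$ is not isotrivial. Its rational sections form the two-dimensional $L$-vector space $\Omega=\Omega^1_{L/\C}$. For $x,y\in\Omega$, we write $\bar x$ for the image of $x$ in $\Omega^1_{L/K}$, and we define $[x,y]\in\Omega^1_{L/K}$ by
$$x\wedge y=dt\wedge[x,y].$$
For $x,y\in H^0(E)$ this is the adjoint form of \cite{CP}, and it lies in $H^0(\omega_C)$.

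The space $V_K=V\otimes_\C K\subseteq H^0(E)$ maps isomorphically onto a subspace $\overline V\subseteq H^0(\omega_C)$. For $x=\sum c_iv_i$ with $c_i\in K$ and $v_i\in V$, put $x'=\sum (dc_i/dt)v_i$. Since the $v_i$ are closed,
\begin{equation}\label{eqn-d}
dx=dt\wedge x'.
\end{equation}
Let $N\subseteq H^0(\omega_C)$ be the annihilator of the image of $H^1(X,\mathcal O_X)$ in $H^1(C,\mathcal O_C)$. On a smooth fibre this annihilator is the orthogonal complement of $V$, so
$$H^0(\omega_C)=\overline V\oplus N,\qquad \dim N=g-q.$$
Dimensions of spaces of forms or functions on $C$ are taken over $K$ unless stated otherwise.

\begin{definition}
A $K$-subspace $P\subseteq V_K$ is \emph{isotropic} if $[P,P]\subseteq N$.
\end{definition}

For non-zero finite-dimensional subspaces $U,S\subset L$, comparing orders at a point gives
\begin{equation}\label{eqn-hopf}
\dim US\geq\dim U+\dim S-1 .
\end{equation}
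Suppose that a subspace $P\subseteq H^0(E)$ contains an $L$-basis $x_1,x_2$ of $\Omega$. Write each $x\in P$ as $u_xx_1+s_xx_2$ and put
\begin{equation}\label{eqn-US}
U=\{u_x\mid x\in P,\ s_x=0\},\qquad S=\{s_x\mid x\in P\}.
\end{equation}
Then $\dim U+\dim S=\dim P$ and $US\cdot[x_1,x_2]\subseteq[P,P]$. Hence
\begin{equation}\label{eqn-wedge}
\dim[P,P]\geq\dim P-1 .
\end{equation}

\begin{lemma}\label{lem-hodge}
{\rm(i)} If $B$ is Hodge generic and $b\geq2$, there is an isotropic subspace $P\subseteq V_K$ of codimension $m$ with $P+P'=V_K$.

{\rm(ii)} If $A$ satisfies {\rm(D)}, there is an isotropic subspace of codimension at most $\rho$.
\end{lemma}

\begin{lemma}\label{lem-foliation}
There is an absolute constant $c\geq1$ with the following property. Assume that $q\geq g/2+1$, and that $V_K\cap L\alpha$ has codimension at most $w$ in $V_K$ for some non-zero $\alpha\in V_K$. Then there is a cover $\pi:C\to\Gamma$ of degree at least two with
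$$\dim\big(\overline V\cap\pi^*H^0(\omega_\Gamma)\big)\geq q-c\,g^{3/4}w^{1/4}.$$
\end{lemma}

\begin{lemma}\label{lem-double}
Assume that $B$ is Hodge generic, $b\geq4$ and $g\geq10$. If there is a cover $\pi:C\to\Gamma$ of degree at least two with
\begin{equation}\label{eqn-almost}
\dim\big(\overline V\cap\pi^*H^0(\omega_\Gamma)\big)\geq q-g/100,
\end{equation}
then $q\leq(g+1)/2$.
\end{lemma}

\begin{lemma}\label{lem-balanced}
For each $\delta>0$ there is $\varepsilon>0$ with the following property. Assume that $q\geq g/2+1$. Let $P$ be isotropic of codimension $\tau\leq\varepsilon g$, with
\begin{equation}\label{eqn-balanced}
\dim P/(P\cap L\alpha)\geq\delta g\qquad\text{for all }\alpha\in P.
\end{equation}
Then $C$ is a cover of degree $3$ or $4$ of a curve of genus less than $\tau$. If $P+P'=V_K$, the degree is $3$.
\end{lemma}

Fix $\delta>0$ with $c(2\delta)^{1/4}\leq1/100$, and then fix $\varepsilon\leq\delta$ as in Lemma \ref{lem-balanced}. In both proofs below we may assume that \eqref{eqn-xiao} fails, that is, $q\geq g/2+1$.

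\begin{proof}[Proof of Theorem \ref{thm-main-2}]
Let $P$ be any isotropic subspace, of codimension $\tau$. If $P$ spans $\Omega$ over $L$, then \eqref{eqn-wedge} gives $g-q\geq q-\tau-1$, that is,
\begin{equation}\label{eqn-linear}
q\leq (g+1+\tau)/2.
\end{equation}
Otherwise Lemma \ref{lem-foliation} applies with $w=\tau$, and $g(\Gamma)\leq(g+1)/2$ by the Hurwitz formula. Since $\tau\leq g$, in both cases
\begin{equation}\label{eqn-general}
q\leq (g+1)/2+c\,g^{3/4}\tau^{1/4}.
\end{equation}
By Lemma \ref{lem-hodge}\,(ii) we can take $\tau\leq\rho$, which proves the first statement.

Now let $\tau\leq\varepsilon g$. If \eqref{eqn-balanced} holds, Lemma \ref{lem-balanced} gives a cover of degree $3$ or $4$. If it does not hold, Lemma \ref{lem-foliation} with $w=2\delta g$ gives a cover satisfying \eqref{eqn-almost}. Then $g(\Gamma)\geq0.49g+1$, so this cover has degree two.
\end{proof}

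\begin{proof}[Proof of Theorem \ref{thm-main-1}]
Let $b_0\geq\max\{10,1/\varepsilon\}$, and take $P$ as in Lemma \ref{lem-hodge}\,(i). Its codimension is $m\leq g/b\leq\varepsilon g$. By \eqref{eqn-general} we have $m\geq1$, so $g\geq b\geq10$.

If \eqref{eqn-balanced} failed, we would obtain \eqref{eqn-almost} as above, contradicting Lemma \ref{lem-double}. So \eqref{eqn-balanced} holds. By Lemma \ref{lem-balanced}, $C$ is a triple cover of a curve of genus less than $m$, and so is the general fibre. This proves (i). Since $P$ spans $\Omega$, \eqref{eqn-linear} gives $2q\leq g+1+m\leq g+1+q/b$, which is (ii).
\end{proof}

\section{The Abel--Jacobi form}\label{sec-hodge}

In this section we prove Lemma \ref{lem-hodge}. Put $W=H^1(B,\Q)$. Cup product followed by push-forward is a morphism of Hodge structures
$$T:\wedge^3H\longrightarrow H^3(X,\Q)\overset{f_*}\longrightarrow W(-1).$$
It is the cohomological form of the Abel--Jacobi map of the family of fibres. For $x,y\in V$ and $\zeta\in H^{0,1}$, the holomorphic $1$-form $T(x,y,\zeta)$ is obtained by integration along the fibres $F$:
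\begin{equation}\label{eqn-T}
T(x,y,\zeta)=\Big(\int_F[x,y]\wedge\zeta\Big)\,dt .
\end{equation}
We show that in both cases of the lemma
\begin{equation}\label{eqn-slice}
T=\sum_{i=1}^{r}\beta_i\wedge\theta_i,
\end{equation}
where the $\beta_i:H\to W$ are morphisms of Hodge structures and the $\theta_i\in\wedge^2H^\vee$ are Hodge classes.

Assume (D), and identify $H^\vee$ with $H$, up to a twist, by a polarization. The image of the transpose of $T$ is a Hodge substructure with $h^{3,0}=0$. It therefore lies in the image of $H^\vee\otimes\operatorname{NS}(A)_\Q$. By semisimplicity the transpose lifts to this tensor product. This gives \eqref{eqn-slice} with $r=\rho$.

Assume now that $B$ is Hodge generic with $b\geq2$. The Lie algebra $\mathfrak h$ of the Hodge group of $W\oplus H$ is reductive and maps onto $\mathfrak{sp}(W)$. So $\mathfrak h=\mathfrak{sp}(W)\oplus\mathfrak h_0$, where $\mathfrak h_0$ kills $W$. Decompose $H=\bigoplus W_\lambda\otimes M_\lambda$ under $\mathfrak{sp}(W)$, with $\lambda$ running over partitions. Write the element of $\mathfrak h_\C$ which acts by $i-j$ in type $(i,j)$ as $h_1+h_0$ accordingly. The extreme eigenvalues of $h_1$ on $W_\lambda$ are $\pm|\lambda|$, whereas $h_1+h_0$ has eigenvalues $\pm1$ on $H$. Hence the only non-trivial $W_\lambda$ which can occur is $W$, and $h_0$ kills its multiplicity space $M$. By the minimality of the Hodge group, $\mathfrak h_0$ kills $M$. Thus
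\begin{equation}\label{eqn-decomp}
H=(W\otimes M)\oplus H_0,\qquad M\cong\Q^m,
\end{equation}
as Hodge structures, and $\mathfrak{sp}(W)$ acts trivially on $H_0$.

Let $\beta_1,\dots,\beta_m$ be the coordinate projections $H\to W$. The map $T$ is $\mathfrak h$-equivariant. By the first fundamental theorem for $\Sp(W)$, it has the form \eqref{eqn-slice} with $r=m$ and with $\Sp(W)$-invariant alternating forms $\theta_i$. These are unique, because for $b\geq2$ the three contractions $W^{\otimes3}\to W$ are linearly independent. Hence they are $\mathfrak h$-invariant, so they are Hodge classes.

In either case the $\theta_i$ vanish on $V\times V$. Define $\vartheta_i\in\operatorname{End}(V)$ by $\theta_i(y,\zeta)=\int_F\vartheta_iy\wedge\zeta$ for $\zeta\in H^{0,1}$. Then \eqref{eqn-T} and \eqref{eqn-slice} give
\begin{equation}\label{eqn-congruence}
[x,y]\equiv\sum_{i=1}^r\Big(\frac{\beta_i(x)}{dt}\,\overline{\vartheta_iy}-\frac{\beta_i(y)}{dt}\,\overline{\vartheta_ix}\Big)\pmod N
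\end{equation}
for $x,y\in V$, and by linearity for $x,y\in V_K$. So the common kernel $P$ of the $K$-linear forms $\beta_i/dt:V_K\to K$ is isotropic. This proves (ii).

In case (i) we have $P=(P_1\otimes M)\oplus(H_0^{1,0}\otimes K)$, where $P_1$ is the kernel of the evaluation map $H^0(\omega_B)\otimes_\C K\to K\,dt$. So $P$ has codimension $m$. Take independent $\omega,\eta\in H^0(\omega_B)$ and put $u=\eta/\omega$. Then $\eta\otimes1-\omega\otimes u$ lies in the hyperplane $P_1$, and its derivative $-\omega\otimes du/dt$ does not. Hence $P+P'=V_K$. \qed

\section{Forms defining one foliation}\label{sec-foliation}

In this section we prove Lemma \ref{lem-foliation}. We use Castelnuovo's bound \cite{H} in a weak form: an integral non-degenerate curve of degree $d$ in $\PP^n$ has arithmetic genus at most $d^2/n$.

\subsection{Preliminaries}
Let $D$ be the derivation of $L$ over $\C$ with $Dt=1$ and $\alpha(D)=0$. It acts on $\Omega^1_{L/K}$ by $\mathcal L(u\,dv)=Du\,dv+u\,d(Dv)$. Cartan's formula and \eqref{eqn-d} give
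\begin{equation}\label{eqn-cartan}
\mathcal L\bar x=\overline{x'}+d\big(x(D)\big),\qquad x\in V_K.
\end{equation}
Let $\Delta=\sum(\mu_p-1)p$ be the polar divisor of $D$ as a rational section of $E^\vee$. It is non-zero because $E$ does not split. It is a supporting divisor in the sense of \cite{BGN,GA}, where the case of a rigid divisor is treated.

\begin{lemma}\label{lem-cusp}
Let $Q\subseteq H^0(\omega_C)$ have dimension $n+1\geq2$, and let $j\geq1$. Assume that $\mathcal L^iQ\subseteq H^0(\omega_C)$ for all $i\leq j+2$. Then either $Q$ is pulled back by a cover of degree at least two, or
$$j\deg\Delta\leq 36g^2/n+6g.$$
\end{lemma}

\begin{proof}
Fix a non-zero $\omega_0\in Q$. Consider the subspace of $H^0(\omega_C^{\otimes3})$ spanned by the elements $\omega_0^2\,\omega$ and $\omega_0^2\,d(\omega/\omega_0)$ with $\omega\in Q$. The field generated by its ratios contains $u=\omega/\omega_0$ and $du/\omega_0$. So every element of $Q$ is a differential of that field. If the field is smaller than $L$, we are done. Otherwise the subspace maps $C$ birationally onto a curve of arithmetic genus $p_a\leq36g^2/n$.

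Let $p$ be a point of $\Delta$ with local parameter $z$, and put $\mu=\mu_p$. Since $Dz$ has order $1-\mu$, successive approximation gives $y\in K[[z]]$ of order $\mu$ with $Dy=-1$. Change $z$ so that $y=z^\mu$. Then $D=\partial_t-\partial_y$ on $K((z))$, where $\partial_t$ acts on the coefficients.

Write $\omega\in Q$ as $h\,dy$, with $h$ a series in $y^{1/\mu}$. Such a form is regular if and only if all exponents in $h$ exceed $-1$. We have $\mathcal L^i\omega=(D^ih)\,dy$, and $D$ lowers the least non-integral exponent by exactly one. So all non-integral exponents in $h$ exceed $j+1$. Put
$$R_i=K[[y]]+y^iK[[z]].$$
This is a complete local subring of colength $i(\mu-1)$ in $K[[z]]$. We have shown that our cubic differentials lie in $R_j\,dy^3$.

Let $\nu_p$ be the least order in $y$ of their coefficients. Then $p$ is a base point of multiplicity at least $\mu\nu_p$. If $\nu_p<j$, then $\nu_p$ is an integer, and the completed local ring of the corresponding branch of the image lies in $R_{j-\nu_p}$. In every case the delta invariant of this branch is at least $j(\mu-1)-\mu\nu_p$. Summing over $p$ gives $j\deg\Delta\leq p_a+6g-6$.
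\end{proof}

In particular, a subspace of $H^0(\omega_C)$ which has dimension at least two and is stable under $\mathcal L$ is pulled back by a cover of degree at least two.

\subsection{Proof of Lemma \ref{lem-foliation}}
Put
$$\Sigma=K+\{x(D)\mid x\in V_K\}\subseteq H^0(\mathcal O_C(\Delta)),\qquad V_1=\{x\in V_K\mid x(D)\in K\}.$$
The codimension of $V_1$ is $\dim\Sigma-1\leq w$, and we may assume that it equals $w$. If $w=0$, then $\overline V$ is stable under $\mathcal L$ by \eqref{eqn-cartan}, and we are done.

Let $w\geq1$ and $\eta=(w/g)^{1/4}$. The permitted error is $c\eta g$, and $\eta g\geq1$. Taking $c\geq20$, we may assume that $\eta\leq1/20$. Put $j=\lceil\eta^{-3}\rceil$ and
$$Q=\{\bar x\mid x,x',\dots,x^{(j+1)}\in V_1\}.$$
By the Leibniz rule, each of these conditions is $K$-linear on the space defined by the preceding ones. So $Q$ is a subspace of codimension at most $(j+2)w\leq2\eta g$ in $\overline V$, and $\dim Q-1\geq2g/5$. By \eqref{eqn-cartan} it satisfies the hypothesis of Lemma \ref{lem-cusp}. If $Q$ is pulled back by a cover of degree at least two, we are done. Otherwise $j\deg\Delta\leq96g$, so
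\begin{equation}\label{eqn-kappa}
\kappa:=\deg\Delta/w\leq96/\eta .
\end{equation}

Let $L_i$ be the field generated over $K$ by $\Sigma,D\Sigma,\dots,D^i\Sigma$. A non-degenerate curve in $\PP^w$ has degree at least $w$, so $[L:L_0]\leq\kappa$. Hence $L_s=L_{s+1}$ for some $s$ with $2^s\leq\kappa$, and this field is stable under $D$. The derivation $D$ raises the pole order at $p\in\Delta$ by at most $\mu_p\leq2(\mu_p-1)$. So the generators of $L_s$ lie in $H^0(\mathcal O_C((2s+1)\Delta))$. By Castelnuovo's bound and \eqref{eqn-kappa}, the genus $\gamma$ of $L_s$ satisfies
$$\gamma\leq(2s+1)^2\kappa^2w\leq9\kappa^3w\leq9\cdot96^3\,\eta g .$$

Let $\omega\mapsto\omega^0$ be the projection of $\Omega^1_{L/K}$ onto the kernel of the trace to $L_s$, along the differentials of $L_s$. It preserves $H^0(\omega_C)$. It commutes with $\mathcal L$ because $L_s$ is stable under $D$. It kills $d(x(D))$ for $x\in V_K$ because $x(D)\in L_s$. By \eqref{eqn-cartan}, the image $\overline V^{\,0}$ of $\overline V$ is therefore stable under $\mathcal L$. Moreover $\overline V\cap\overline V^{\,0}$ is the kernel of the trace on $\overline V$, so it has dimension at least $q-\gamma$.

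If $q-\gamma\geq2$, then $\overline V^{\,0}$ is pulled back by a cover of degree at least two, as required. If $q-\gamma\leq1$, the lemma is vacuous for $c\geq 9\cdot96^3+1$. \qed

\section{Double cover fibrations}\label{sec-double}

In this section we prove Lemma \ref{lem-double}. Suppose that $q\geq g/2+1$.

\subsection{Reduction to a fixed quotient}
By \eqref{eqn-almost}, the genus $\gamma$ of $\Gamma$ is at least $0.49g+1$. So $\pi$ has degree two and $5\leq\gamma\leq(g+1)/2$. Let $\iota$ be its involution. Any Galois conjugate of $\iota$ over $\C(B)$ also fixes a subspace of codimension at most $g/100$ in $\overline V$. Two distinct involutions have at most $(g+3)/4$ independent common invariant forms. So $\iota$ equals all its conjugates, and after blowing up it acts on $X$ over $B$.

The quotient fibration has relative irregularity at least $0.49g+1>(5\gamma+1)/6$. It is isotrivial by Theorem \ref{thm-xiao}. An isotrivial fibration which is not birationally a product satisfies \eqref{eqn-xiao}, by \cite{S}. Hence $X/\iota$ is birational over $B$ to $\Gamma_0\times B$, for a complex curve $\Gamma_0$ of genus $\gamma$.

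We may choose $H=H^1(\Gamma_0,\Q)\oplus H^-$, where $H^-$ is the anti-invariant part of $H^1(X,\Q)$. Then $V=H^0(\omega_{\Gamma_0})\oplus V^-$. Put $p=\dim V^-$, and let $2r$ be the number of branch points of $\pi$. Then $q=\gamma+p$ and $g=2\gamma-1+r$, so our assumption reads
\begin{equation}\label{eqn-rp}
r<2p.
\end{equation}

\begin{lemma}\label{lem-pencil}
One has $x\wedge y=0$ for all $x,y\in V^-$.
\end{lemma}

\begin{proof}
As in \cite{C}, we use that $[x,y]$ is invariant. It therefore lies in $\overline V$, and \eqref{eqn-congruence} is an equality. Taking invariant parts, we get
\begin{equation}\label{eqn-exact}
x\wedge y=\sum_i\big(\beta_i(x)\wedge\vartheta_i^+y-\beta_i(y)\wedge\vartheta_i^+x\big)
\end{equation}
with linear maps $\vartheta^+_i:V^-\to H^0(\omega_{\Gamma_0})$. By \eqref{eqn-decomp},
$$V^-=\big(H^0(\omega_B)\otimes M^-\big)\oplus V_0^-,$$
where the $\beta_i$ vanish on $V_0^-$. Write $\omega_e=\omega\otimes e$ for $\omega\in H^0(\omega_B)$ and $e\in M^-$.

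Fix $e\neq0$ and a non-constant $s\in\C(\Gamma_0)$. By \eqref{eqn-exact},
$$\omega_e\wedge\eta_e=\big(k(\omega)\varphi(\eta)-k(\eta)\varphi(\omega)\big)\,dt\wedge ds .$$
Here $k(\omega)=\omega/dt$ and $\varphi(\omega)\in\C(\Gamma_0)$. We regard $k$ and $\varphi$ as functions on $B$ and $\Gamma_0$ with values in $H^0(\omega_B)^\vee$.

Suppose that $\varphi\neq0$. The values of $k$ span a space of dimension $b\geq4$. So at a general point of $\Gamma_0\times B$, the vectors $k$ and $dk/dt$ are independent modulo $\varphi$ and $d\varphi/ds$. In particular $k\wedge\varphi\neq0$, and there are unique rational $1$-forms $\xi_1,\xi_2$ on $X$ with
$$\omega_e=k(\omega)\,\xi_1+\varphi(\omega)\,\xi_2\quad\text{for all }\omega,\qquad \xi_1\wedge\xi_2=dt\wedge ds.$$
By uniqueness they are anti-invariant. Since every $\omega_e$ is closed,
$$\frac{dk}{dt}\,dt\wedge\xi_1+k\,d\xi_1+\frac{d\varphi}{ds}\,ds\wedge\xi_2+\varphi\,d\xi_2=0 .$$
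Hence $dt\wedge\xi_1=d\xi_1=0$. So $\xi_1$ is pulled back from $B$, and is therefore invariant. This forces $\xi_1=0$, a contradiction. Thus $\omega_e\wedge\eta_e=0$ for all $\omega,\eta,e$.

Now fix independent $\omega,\eta$. For $e\neq0$ write $\eta_e=u_e\omega_e$. The function $u_e$ is non-constant, and $du_e\wedge\omega_e=0$. Expanding $\omega_{e+\tilde e}\wedge\eta_{e+\tilde e}=0$ gives $(u_{\tilde e}-u_e)\,\omega_e\wedge\omega_{\tilde e}=0$. If $\omega_e\wedge\omega_{\tilde e}\neq0$, then $u_e=u_{\tilde e}$, and its differential is proportional to two independent forms, which is impossible. So the elements of $H^0(\omega_B)\otimes M^-$ are pairwise proportional.

For $v\in V_0^-$, \eqref{eqn-exact} gives $\omega_e\wedge v=\omega\wedge v^+$ and $\eta_e\wedge v=\eta\wedge v^+$ with the same $v^+\in H^0(\omega_{\Gamma_0})$. If $v^+\neq0$, then $u_e=\eta/\omega\in\C(B)$. Then $\omega_e$ vanishes on the fibres, which is false. So $\omega_e\wedge v=0$. Finally, \eqref{eqn-exact} vanishes for $x,y\in V_0^-$.
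\end{proof}

\subsection{Proof of Lemma \ref{lem-double}}
Let $D$ be the derivation of $L$ with $Dt=1$ which kills $\C(\Gamma_0)$. For non-zero $v\in V^-$, the function $v(D)$ on $C$ is anti-invariant. Its poles are simple and lie at the $2r$ ramification points. It is non-zero. Otherwise $v=u\,ds$ with $Du=0$, so $u$ is anti-invariant with $u^2\in\C(\Gamma_0)$, and $f$ is isotrivial.

By \eqref{eqn-rp} we have $p\geq1$. If $p=1$, then $r\leq1$, so $v(D)$ is a non-constant function of degree at most two. Then $C$ is hyperelliptic, and \eqref{eqn-xiao} holds by \cite{C}, a contradiction.

Let $p\geq2$. By Lemma \ref{lem-pencil} and the Castelnuovo--de Franchis theorem, $V^-$ is pulled back by a fibration $X\to Z$. The involution $\iota$ induces a non-trivial involution of $Z$, with quotient $Z_0$. A general fibre of $f$ is the normalization of $\Gamma_0\times_{Z_0}Z$ for a map $\psi_t:\Gamma_0\to Z_0$. Since $f$ is not isotrivial, $\psi_t$ varies with the fibre and has degree $d\geq2$.

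The ratios $v_1(D)/v_2(D)=v_1/v_2$ are functions on $Z_0$, and define there a linear series of dimension $p-1$. Comparing degrees on $C$ gives $r\geq d(p-1)$, and $r\geq dp$ if $Z_0$ is not rational. By \eqref{eqn-rp}, $Z_0=\PP^1$ and $d\leq3$.

Since $\gamma\geq5$, the base-point-free pencil of degree $d$ on $\Gamma_0$ is unique. So $\psi_t=a_t\circ\psi$ for a fixed $\psi$ and a non-constant family $a_t\in\operatorname{PGL}_2(\C)$. The cover $Z\to\PP^1$ has at least $2p+2$ branch points, and $a_t^{-1}$ is constant on at most two of them. For a general fibre, each of the others gives $d$ branch points on $\Gamma_0$. Hence $2r\geq2pd\geq4p$, contradicting \eqref{eqn-rp}. \qed

\section{Covers of degree three and four}\label{sec-balanced}

\subsection{Preliminaries}
The following lemma is a form of Castelnuovo's argument. Compare the function field version of Freiman's theorem in \cite{CZ}.

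\begin{lemma}\label{lem-product}
Let $e\geq0$, and let $U,S\subset L$ be subspaces containing $1$, of finite dimensions at least $e+3$, with $\dim US\leq\dim U+\dim S-1+e$. Then $K(U)=K(S)$, and this field has genus at most $e$.
\end{lemma}

\begin{proof}
Suppose that $U\not\subset K(S)$. Choose a $K(S)$-linear form $\ell$ on $L$ which kills $1$ but not $U$. Applying \eqref{eqn-hopf} to $U\cap\ker\ell$ and to $\ell(U)$ gives $\dim US\geq\dim U+2\dim S-2$, which is too large. By symmetry $K(U)=K(S)$. Let $\Gamma$ be the smooth curve with this function field.

We may assume that $s=\dim S\leq\dim U$. Let $Z$ be a general divisor in the moving part of $S$ on $\Gamma$, and let $d$ be its degree. By the uniform position theorem \cite[Ch.~III]{ACGH}, any $s-1$ points of $Z$ impose independent conditions on $S$ and on $U$. So $Z$ imposes at least $\min\{d,2s-3\}$ conditions on $US$. The elements of $US$ which vanish on $Z$ include a copy of $U$. Hence $\min\{d,2s-3\}\leq s-1+e$, and so $d\leq s-1+e<2s-2$. By Clifford's theorem $Z$ is non-special. Thus $g(\Gamma)\leq d+1-s\leq e$.
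\end{proof}

\subsection{Proof of Lemma \ref{lem-balanced}}
Put $n=\dim P=q-\tau$. By \eqref{eqn-wedge} and $q\geq g/2+1$,
\begin{equation}\label{eqn-N}
n-1\leq\dim N\leq n+\tau-2 .
\end{equation}
In particular $\tau\geq1$. Below, $O(\tau)$ denotes a quantity bounded by an absolute multiple of $\tau$. We take $\varepsilon$ so small that all such quantities are less than $\min\{\delta g,g/5\}-3$.

\medskip\noindent{\sc Step 1: the cover.}
Choose $\lfloor(n-1)/2\rfloor$ general points of $C$. Since $E$ has rank two, some non-zero $x_1\in P$ vanishes at all of them. Then so does $[x_1,P]\subseteq N$, and \eqref{eqn-N} gives $\dim[x_1,P]\leq n/2+\tau$. Choose $x_2\in P\setminus Lx_1$, and define $U$ and $S$ by \eqref{eqn-US}. Since $\dim S=\dim[x_1,P]$, we have
$$\dim U\geq n/2-\tau\geq g/5,\qquad\dim S\geq\delta g,\qquad \dim US\leq n+\tau-2 .$$
By Lemma \ref{lem-product}, $U$ and $S$ generate the function field $L_0$ of a curve $\Gamma$ of genus less than $\tau$. Let $\pi:C\to\Gamma$ be the cover and $k$ its degree. The space $US$ defines a subseries of $|\omega_C|$ of projective dimension at least $n-2$ which is composed with $\pi$. So $k(n-2)\leq2g-2$, and $k\leq4$.

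Put
$$\Pi=L_0x_1+L_0x_2\subseteq\Omega,\qquad\Lambda=L_0\,[x_1,x_2]\subseteq\Omega^1_{L/K}.$$
The space $N\cap\Lambda$ has dimension at least $n-1$, so its codimension in $N$ is less than $\tau$.

We claim that $P\subset\Pi$. Since $[x,x_2]=u_x[x_1,x_2]\in N$, the space $P\cap\Pi$ has codimension less than $\tau$ in $P$. Suppose that $u_x\notin L_0$ for some $x\in P$. For $y\in P\cap\Pi$ we have $[x,y]\equiv u_xs_y[x_1,x_2]$ modulo $\Lambda$. So $N/(N\cap\Lambda)$ has dimension at least $\dim S-\tau>\tau$, a contradiction.

\medskip\noindent{\sc Step 2: operators of small rank.}
We use the following observation.
\begin{quote}
$(*)$ Let $\Theta$ be a $K$-linear differential operator of order at most one from $\Pi$ to an $L_0$-vector space. If $\dim\Theta(P)=O(\tau)$, then $\Theta=0$.
\end{quote}
Indeed, a non-zero operator of order at most one on $L_0$ has a kernel of dimension at most one. Since $U$ is large, $\Theta$ vanishes on $L_0x_1$. Then $\Theta(P)=\Theta(Sx_2)$, and since $S$ is large, $\Theta$ vanishes on $L_0x_2$.

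Let $L_0\subseteq L_1\subseteq L$ be a field of genus $O(\tau)$. The trace $\Omega\to\Omega^1_{L_1/\C}$ preserves regular forms, so it has rank at most $g(L_1)+1$ on $P$. By $(*)$ it kills $\Pi$. In particular $L_1\neq L$. If $[L:L_1]=2$, then $x_1$ and $x_2$ are anti-invariant. So $N\cap\Lambda$ consists of invariant forms, and $n-1\leq g(L_1)$, which is false. Hence $[L:L_1]\geq3$.

It follows that $k\in\{3,4\}$, which is the first statement of the lemma. It also follows that $L_1=L_0$ for every such field. If $u\in L$ has degree $O(\tau)$, then $L_0(u)$ has genus $O(\tau)$ by the Castelnuovo--Severi inequality. Therefore
\begin{equation}\label{eqn-small}
\text{every function of degree $O(\tau)$ on $C$ lies in $L_0$.}
\end{equation}

From now on we assume that $k=4$ and $P+P'=V_K$, and we derive a contradiction. We write $\Tr$ for the trace to $L_0$, and $\overline\Pi$ for the image of $\Pi$ in $\Omega^1_{L/K}$.

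\medskip\noindent{\sc Step 3: $\overline V\subset\overline\Pi$.}
Exterior differentiation induces a $K$-linear operator of order at most one
$$\Pi\longrightarrow\Omega^2_{L/\C}\big/(dt\wedge\Pi).$$
By \eqref{eqn-d}, its restriction to $P$ factors through the map $x\mapsto x'$ from $P$ to $V_K/P$. So it has rank at most $\tau$ on $P$, and it vanishes by $(*)$. This says that $\overline{x'}\in\overline\Pi$ for all $x\in P$. Since $P+P'=V_K$, we get $\overline V\subset\overline\Pi$.

\medskip\noindent{\sc Step 4: $Y=\overline\Pi+\Lambda$ has dimension three over $L_0$.}
The space $Y\cap H^0(\omega_C)$ contains $\overline V\oplus(N\cap\Lambda)$, so its codimension in $H^0(\omega_C)$ is less than $\tau$. Suppose that $\dim_{L_0}Y\leq2$. Since $k=4$, there is $u\in L\setminus L_0$ with $\Tr(uY)=0$.

Choose general points $p_1,\dots,p_\tau\in\Gamma$, with local parameters $z_i$. Under the residue pairing, the principal part of $u/z_i$ along $\pi^{-1}(p_i)$ annihilates $Y\cap H^0(\omega_C)$. So a non-trivial combination of these principal parts annihilates $H^0(\omega_C)$. It is then the principal part of a function of degree at most $4\tau$. This function is not in $L_0$, because $u$ is not constant on a general fibre of $\pi$. This contradicts \eqref{eqn-small}.

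Consequently $\Pi\to\overline\Pi$ is bijective, and $\overline\Pi\cap\Lambda=0$.

\medskip\noindent{\sc Step 5: conclusion.}
Let $\mathcal G$ be the rank two bundle on $\Gamma$ whose local sections are the $x\in\Pi$ with $\bar x\in\pi_*\omega_C$. Let $\mathcal G_0\subseteq\mathcal G$ be the subsheaf generated by $P$. By Step 4,
$$h^0(\mathcal G)\leq g-\dim(N\cap\Lambda)<q+\tau,$$
so $\deg\mathcal G\leq q+3\tau$ by Riemann--Roch. On the other hand $h^0(\det\mathcal G_0)\geq n-1$, so $\deg\mathcal G_0\geq n-2$. Thus $\mathcal G/\mathcal G_0$ has length $O(\tau)$. Since $\mathcal G_0\subseteq\pi_*E$, every element of $H^0(\mathcal G)$ is a rational section of $E$ whose polar divisor has degree $O(\tau)$.

Let $y\in V_K$. By Steps 3 and 4 there is a unique $x\in H^0(\mathcal G)$ with $\bar x=\bar y$. Then $y-x=u\,dt$, where $u$ has degree $O(\tau)$. By \eqref{eqn-small}, $u\in L_0$. The trace kills $\Pi$ by Step 2, so $4u\,dt=\Tr y$ is regular. Hence $u\in K$ and $x\in H^0(E)$.

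These elements $x$ form a $q$-dimensional space $\widetilde P\subset\Pi\cap H^0(E)$ containing $P$. By \eqref{eqn-wedge}, the space $[\widetilde P,\widetilde P]\subseteq\Lambda\cap H^0(\omega_C)$ has dimension at least $q-1$. It meets $\overline V\subset\overline\Pi$ trivially. So $g\geq2q-1$, contradicting $q\geq g/2+1$. \qed

\section{Examples}\label{sec-examples}

\begin{example}
The bound in Theorem \ref{thm-main-1}\,(i) is attained. We use a fibre product of hyperelliptic curves of the kind considered in \cite{LZ}. Let $u$ and $v$ be separable polynomials of degrees $2g_1+1$ and $2g_2+1$ which vanish at $0$, where $g_1\geq2$ and $g_2\geq1$. For any $B$ and any non-constant $t\in\C(B)$, the equations
$$y^2=u(x),\qquad z^2=v(x/t)$$
define a fibration of genus $g=2(g_1+g_2)-1$. The fibres are double covers of a fixed curve of genus $g_1$ with moving branch points, so the fibration is not isotrivial. The maps to the two fixed hyperelliptic curves give $q_f\geq g_1+g_2=(g+1)/2$.
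\end{example}

\begin{example}
Hodge genericity alone does not imply \eqref{eqn-xiao}. Let $B$ be a very general plane quartic. Let $X$ be a smooth model of the surface of ordered quadruples cut on $B$ by lines, and let $f$ be the first projection. The fibre over $t$ is the Galois closure of the projection $B\to\PP^1$ from $t$. It has genus $10$, and the second and third projections give $q_f\geq6$. These are the curves of the genus $10$ example in \cite{AP}.
\end{example}

\begin{example}
Pirola's Abel--Jacobi map can be non-constant over any curve $B$ of genus at least two. Let $X\subset B^3$ be a smooth very ample divisor, numerically equivalent to the diagonal of the first two factors plus fibres of the three projections. Let $f$ be the first projection. By the Lefschetz theorem we can take $H=W_2\oplus W_3$, with $W_i$ pulled back from the $i$-th factor. The form $T$ vanishes on $\wedge^3W_2$ and on $\wedge^3W_3$, but not on $W_2\otimes\wedge^2W_3$. So it is not divisible by the polarization, and its primitive part is non-zero.
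\end{example}

\end{document}
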